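\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Mn}{M_n(\C)}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\hs}[1]{\lvert #1\rvert_{2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Complete spectral constants and rigidity]
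{Complete spectral constants and rigidity for scaled $q$-numerical ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 47A12, 47A25; Secondary 15A60, 30C10}
\keywords{$q$-numerical range, complete spectral set, Crouzeix inequality,
Faber polynomial, isoperimetric deficit, extremal matrix}

\begin{document}

\begin{abstract}
Let $A$ be a non-scalar bounded Hilbert space operator, let $0<|q|<1$, and
let $\Omega$ be the closure of the scaled $q$-numerical range
$q^{-1}W_q(A)$. We prove that every matrix-valued polynomial $F$ satisfies
\[
 \|F(A)\|\leq
 \max\!\left\{1,\frac{2|q|}{1+\sqrt{1-|q|^2}}
 \left(1-\frac{(1-|q|^2)^2}{1800}\,\iota(\Omega)\right)\right\}
 \max_{z\in\Omega}\|F(z)\|,
\]
where $\iota$ is the isoperimetric deficit. The power of $\iota$ is optimal
for $|q|>4/5$. For $|q|<4/5$, a hyperbolic disk inside $\Omega$ is already a
complete spectral set, and we find its sharp radius. We also determine the
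bounded convex domains on which the universal constant cannot be lowered:
they are the disks if $4/5<|q|<1$ and the ellipses if $|q|=1$. Thus every
bounded convex domain other than an ellipse has complete Crouzeix constant
less than $2$. Finally, we classify the extremal matrices of every order.
\end{abstract}

\maketitle

\section{Introduction}

All Hilbert spaces are complex and of dimension at least two, and inner
products are linear in the first variable. Let $A$ be a bounded operator. A
compact set $K\supset\sigma(A)$ is a complete $C$-spectral set for $A$ if
\[
 \norm{F(A)}\leq C\max_{z\in K}\norm{F(z)}
\]
for all matrix-valued rational functions $F=(f_{ij})$ without poles in $K$,
where $F(A)=(f_{ij}(A))$. It is a $C$-spectral set if this holds for scalar
functions. The smallest such constants are the optimal complete spectral
constant and the optimal spectral constant of $K$ for $A$. All our sets have
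connected complement, so they can be tested on polynomials.

Crouzeix conjectured that the closure of the numerical range $W(A)$ is a
$2$-spectral set \cite{Crouzeix2004}, and later that it is a complete one
\cite{Crouzeix2007}. The double-layer potential of Delyon and Delyon
\cite{DD} led to the constant $1+\sqrt2$ of Crouzeix and Palencia \cite{CP}.
In 2026 the scalar conjecture was proved by Jin \cite{Jin} and by Lorist and
Schwenninger \cite{LS}, and the complete conjecture by OpenAI
\cite{OAI1,OAI2}. Putinar and Tsikalas \cite{PT} extended the method of
\cite{OAI1} to other classes of operators.

For $0<|q|\leq1$, the scaled $q$-numerical range is
\[
 \Omega_q(A)=\{q^{-1}\ip{Ax}{y}:\norm x=\norm y=1,\ \ip xy=q\}.
\]
O'Loughlin and Rani \cite{OR} conjectured that its best spectral constant
over all matrices is
\begin{equation}\label{eq:universal}
 \max\!\left\{1,\frac{2|q|}{1+\sqrt{1-|q|^2}}\right\},
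\end{equation}
which exceeds $1$ exactly when $|q|>4/5$. This was proved by Aouichaoui and
O'Loughlin \cite{AO}, by a transfer through similarities, and by Jin
\cite{Jin}. \AA hag, Czy\.z and Virtanen \cite{ACV} obtained a completely
bounded form of the transfer and proved the complete inequality for matrices
of order at most three. Kaunisto, O'Loughlin and Virtanen \cite{KOV} proved it
for disks containing $\Omega_q(A)$. Combining the transfer of \cite{ACV} with
\cite{OAI1} gives the complete inequality with the constant
\eqref{eq:universal} for all matrices. This is the bound that we improve.

Our first result is Theorem \ref{thm:main}. For a convex body
$\Omega\subset\C$, let
\[
 \iota(\Omega)=1-\frac{4\pi\operatorname{area}(\Omega)}
                      {\operatorname{length}(\partial\Omega)^2}\in[0,1)
\]
be its isoperimetric deficit, which vanishes only for disks. Let $A$ be a
non-scalar bounded operator, $0<|q|<1$, $\Omega=\overline{\Omega_q(A)}$, and
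\begin{equation}\label{eq:Cq}
 C_q(A)=\frac{2|q|}{1+\sqrt{1-|q|^2}}
 \left(1-\frac{(1-|q|^2)^2}{1800}\,\iota(\Omega)\right).
\end{equation}
We show that $\Omega$ is a complete $\max\{1,C_q(A)\}$-spectral set for $A$.
If $C_q(A)<1$, as always happens for $|q|<4/5$, then the set can be reduced:
there is a conformal map $\varphi$ of $\Int\Omega$ onto the unit disk $\D$
such that $\{|\varphi|\leq C_q(A)\}$ is a complete $1$-spectral set. The first
factor in \eqref{eq:Cq} and the power of $\iota$ are optimal. We have not
optimised the coefficient of $\iota$.

The gain in \eqref{eq:Cq} disappears as $|q|\to1$, and Theorem
\ref{thm:domains} shows that it must. Fix a bounded convex domain $D$, and
consider the best constant, scalar or complete, for all $A$ with
$\Omega_q(A)\subset\overline D$. For $4/5<|q|<1$, it equals
\eqref{eq:universal} if and only if $D$ is a disk. For $|q|=1$, these are the
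constants $C(D)$ and $C_{\cb}(D)$ studied in \cite{BCD,Crouzeix2016}, and we
prove that
\[
 C(D)=2\quad\Longleftrightarrow\quad C_{\cb}(D)=2
 \quad\Longleftrightarrow\quad D\text{ is an ellipse}.
\]
Here disks count as ellipses. Among unbounded domains, the strip has constant
$2$ and sectors have smaller constants \cite{PT}. Sharp bounds on ellipses are
also the subject of \cite{Lahwate}, and we claim no novelty for the short
example which shows that ellipses have constant $2$. Our contribution is the
converse. We do not find the exact constants of the other domains.

Theorem \ref{thm:matrices} lists, for $4/5<|q|\leq1$, all matrices which attain
\eqref{eq:universal} in the scalar or the complete sense. Parts of the case
$|q|=1$ were known. Jin showed that scalar equality forces $W(A)$ to be a disk
(see the account in \cite[Section~1]{ACV}). The paper \cite{ACV} classifies
equality for scalar polynomials, which leads to the matrices of Crabb
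\cite{Crabb}. Using \cite[Lemma~10.2]{Crouzeix2016}, it also classifies
complete equality in order three, where it coincides with scalar equality. We
find that the two kinds of equality coincide up to order five and differ in
order six.

All three theorems rest on Theorem \ref{thm:remainder}. The first half of its
proof follows the mechanism of \cite{OAI1} (see also \cite{PT}), which compares
Faber coefficients at a pair of singular vectors, and incorporates the
similarity of \cite{AO}. What we add is a spectral gap that controls the
remainders, a weighted estimate for an approximate null vector of the
double-layer potential, and the geometric consequences of that estimate. The
Crouzeix inequality itself is not assumed.

\section{Scaled \texorpdfstring{$q$}{q}-numerical ranges and supporting disks}

Since $\Omega_q(A)=\Omega_{|q|}(A)$, we take $0<q\leq1$ from now on, and put
\[
 \tau=\sqrt{1-q^2},\qquad
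 \chi=\frac{1+\tau}{q}=\sqrt{\frac{1+\tau}{1-\tau}} .
\]
Thus \eqref{eq:universal} is $\max\{1,2/\chi\}$. For a matrix $A$, the set
$\Omega_q(A)$ is compact and convex \cite{Tsing}, contains $W(A)$, and
transforms with $A$ under complex affine maps. If $q<1$ and $A$ is not scalar,
then $\sigma(A)\subset\Int\Omega_q(A)$; see \cite{LMR} or
\cite[Proposition~2.1]{AO}. For $0\leq\varepsilon\leq1$, the description of
the $2\times2$ case in \cite{Nakazato} gives
\begin{equation}\label{eq:two-by-two}
 \Omega_q(N_\varepsilon)=\{\chi z+\varepsilon\chi^{-1}\bar z:|z|\leq1\},
 \qquad
 N_\varepsilon=\begin{pmatrix}0&2\\2\varepsilon&0\end{pmatrix}.
\end{equation}

Call a unit vector $x$ norming for a matrix $M\neq0$ if $\norm{Mx}=\norm M$.
The set $W_0(M)=\{\ip{Mx}{x}:x\text{ is norming}\}$ is the numerical range of
a compression of $M$, so it is compact and convex. First-order perturbation of
the largest eigenvalue of $M^*M$ gives
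\begin{equation}\label{eq:derivative}
 \frac{d}{dt}\Big|_{t=0+}\norm{M+tM'}
 =\frac1{\norm M}\max_{x\text{ norming}}\re\ip{M'x}{Mx}.
\end{equation}
Our use of $W_0$ follows Stampfli \cite{Stampfli}. The first two parts of the
next proposition amount to the known description of the $q$-numerical range as
an intersection of disks; see \cite{LN}.

\begin{proposition}\label{prop:disks}
Let $0<q<1$ and let $T\in\Mn$ be non-scalar.
\begin{enumerate}
\item For every $c\in\C$, we have
$\Omega_q(T)\subset c+q^{-1}\norm{T-c}\,\overline\D$.
\item If $\Omega_q(T)\subset\{\re z\geq0\}$, then $\norm{T-c}\leq q\re c$ for
some $c\in\C$.
\item If in addition $0\in\Omega_q(T)$, then $c$ can be chosen positive and
such that
\[
 \tau^2c\,(1+\overline\D)\subset\Omega_q(T)\subset c\,(1+\overline\D).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item If $\ip xy=q$, then $\ip{Tx}{y}-qc=\ip{(T-c)x}{y}$.

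\item The function $c\mapsto\norm{T-c}-q\re c$ tends to infinity with $|c|$.
Let $c$ minimise it and put $M=T-c$. By \eqref{eq:derivative},
\[
 \max_{z\in W_0(M)}\re\bigl(-\bar\epsilon\,(z/\norm M+q)\bigr)\geq0
 \qquad(\epsilon\in\C).
\]
Convexity gives a norming vector $x$ with $\ip{Mx}{x}=-q\norm M$. The unit
vector $y=-Mx/\norm M$ satisfies $\ip xy=q$. Hence
$0\leq\re\ip{Tx}{y}=q\re c-\norm M$.

\item By (1) and (2), $q|c|\leq\norm M\leq q\re c$. Thus $c>0$ and
$\norm M=qc$, which gives the second inclusion. Moreover,
$Tx=\tau^2c\,x+q\tau c\,x'$ for a unit vector $x'\perp x$. Testing against
$qx+\tau\zeta x'$ shows that $\tau^2c(1+\bar\zeta)\in\Omega_q(T)$ for every
$\zeta$ in the unit circle $\T$. Convexity gives the first inclusion.\qedhere
\end{enumerate}
\end{proof}

The next lemma is a special case of one inclusion in the similarity formula
\cite[Theorem~2.2]{AO}, strengthened by a remainder term.

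\begin{lemma}\label{lem:square}
Suppose that $\norm{T-c}\leq q\re c$. Let $J$ be a self-adjoint unitary, and
put $H=I+\tau J$ and $\Lambda=i\im c-\tau(\re c)J$. Then
\[
 (\re c)(HT+T^*H)\geq(T-\Lambda)^*(T-\Lambda).
\]
\end{lemma}

\begin{proof}
Expanding both sides in terms of $T-i\im c$ shows that their difference is
$q^2(\re c)^2I-(T-c)^*(T-c)$.
\end{proof}

\section{Faber polynomials and ellipses}

Let $D$ be a bounded convex domain. After an affine change of variable, the
exterior of $\overline D$ is the conformal image of $\{|\lambda|>1\}$ under a
map
\[
 h(\lambda)=\lambda+\sum_{k\geq1}h_k\lambda^{-k}.
\]
We then call $D$ normalised. We recall some classical facts; see
\cite{Pommerenke1975}. The map $h$ extends to a homeomorphism of $\T$ onto
$\partial D$, and $|z|\leq2$ on $\overline D$. By convexity,
$\log h'(\lambda)=2\int\log(1-\zeta/\lambda)\,d\rho(\zeta)$ for a probability
measure $\rho$ on $\T$ with $\int\zeta\,d\rho=0$. Jensen's inequality therefore
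gives $|h'|\leq2$. For almost every $\lambda\in\T$, the boundary value
$h'(\lambda)$ is non-zero and $\nu=\lambda h'/|h'|$ is the outward normal at
$h(\lambda)$. We write $m$ for normalised Lebesgue measure on $\T$.

The Faber polynomials $\Phi_j$ and the numbers $c_{jk}$ are given by
\begin{equation}\label{eq:Faber}
 \frac{\lambda h'(\lambda)}{h(\lambda)-z}=\sum_{j\geq0}\Phi_j(z)\lambda^{-j},
 \qquad
 \Phi_j(h(\lambda))=\lambda^j+\sum_{k\geq1}c_{jk}\lambda^{-k}\quad(j\geq1).
\end{equation}
The polynomial $\Phi_j$ is monic of degree $j$, and $\Phi_1(z)=z$. By Grunsky's
theorem, the matrix $\mathcal G$ with entries $g_{jk}=\sqrt{k/j}\,c_{jk}$ is a
symmetric contraction on $\ell^2$. Let $\theta=\theta(D)$ be the norm of the
matrix $(c_{jk})$ on $\ell^2$.

The double-layer kernel of $D$ is
\begin{equation}\label{eq:kernel}
 \kappa(\zeta,\lambda)
 =2\re\frac{\lambda h'(\lambda)}{h(\lambda)-h(\zeta)}
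 =\frac{2|h'(\lambda)|\,\delta_\lambda(h(\zeta))}{|h(\lambda)-h(\zeta)|^2}\geq0
 \qquad(\zeta,\lambda\in\T),
\end{equation}
where $\delta_\lambda(z)$ is the distance from $z$ to the tangent line at
$h(\lambda)$. Put
$\mathcal Kf(\zeta)=\int\kappa(\zeta,\lambda)f(\lambda)\,dm(\lambda)$.
Pommerenke's formula \cite{Pommerenke1965} states that, almost everywhere,
\begin{equation}\label{eq:Pommerenke}
 \mathcal K1=1,\qquad
 (\mathcal K\lambda^j)(\zeta)=\Phi_j(h(\zeta))-\zeta^j
 =\sum_{k\geq1}c_{jk}\zeta^{-k}\quad(j\geq1).
\end{equation}
Indeed, for $z\in D$ the measure $2\re(\lambda h'/(h-z))\,dm$ is $1/\pi$ times
the angle seen from $z$. It has mass $2$ and moments $\Phi_j(z)$, $j\geq1$. If
$z$ tends to a point $h(\zeta)$ which is not a corner, then it tends weakly to
the sum of $\kappa(\zeta,\cdot)\,dm$ and a unit mass at $\zeta$.

The bound $\theta\leq1$ underlies the Faber estimate of \cite{OAI1}; see
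\cite{PT}. We need strict inequality, with no smoothness assumption.

\begin{proposition}\label{prop:Faber}
Let $D$ be normalised.
\begin{enumerate}
\item If $\kappa\geq\epsilon$ almost everywhere, then $\theta\leq1-\epsilon$.
\item In all cases, $\theta<1$.
\item If the matrix with entries $\mu_{ij}=\sum_kc_{ki}\overline{c_{jk}}$ is
Hermitian, then $D$ is an ellipse.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item By \eqref{eq:Pommerenke}, the real function
$\int\kappa(\zeta,\cdot)\,dm(\zeta)$ has the same Fourier coefficients as $1$.
So $\kappa$ is doubly stochastic. Hence $\mathcal K$ and $\mathcal K^*$
preserve the space $L^2_0$ of functions of mean zero, and
$\theta\leq\norm{\mathcal K|_{L_0^2}}$. On $L^2_0$ we may replace $\kappa$ by
$\kappa-\epsilon$, and Schur's test gives the bound $1-\epsilon$.

\item Since $D$ has diameter at most $4$, we have
$\kappa(\zeta,\lambda)\geq|h'(\lambda)|\delta_\lambda(h(\zeta))/8$. The
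integral $\int\operatorname{dist}(h,L)\operatorname{dist}(h,L')\,dm$ is
continuous on the compact set of pairs of supporting lines $L,L'$. It is
positive, because two lines cannot cover $\partial D$. So the kernel of
$\mathcal K^*\mathcal K$ is at least
$\epsilon_1|h'(\lambda)||h'(\lambda')|$ for some $\epsilon_1>0$.

The function $z\mapsto\int|h'|^2\delta_\lambda(z)\,dm(\lambda)$ is continuous
on $\overline D$. It is positive, because
$\int|h'|\delta_\lambda(z)\,dm=\operatorname{area}(D)/\pi$. Hence
$\mathcal K|h'|\geq\epsilon_2$ for some $\epsilon_2>0$. The doubly stochastic
kernel of $(\mathcal K\mathcal K^*)^2=\mathcal K(\mathcal K^*\mathcal K)\mathcal K^*$
is therefore at least $\epsilon_1\epsilon_2^2$. The argument of (1) gives
$\norm{\mathcal K|_{L_0^2}}^4\leq1-\epsilon_1\epsilon_2^2$.

\item We have $\mu_{ij}=\sqrt{j/i}\,(\mathcal G\mathcal G^*)_{ij}$. As
$\mathcal G\mathcal G^*$ is also Hermitian, it must be diagonal, with entries
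$t_j=\mu_{jj}$. By the Cauchy--Schwarz inequality,
$t_j\leq\theta\norm{\mathcal K\lambda^j}_{L^2}$. The Riemann--Lebesgue lemma
and dominated convergence now give $t_j\to0$.

Since $\mathcal G$ is symmetric, $\mathcal G^*\mathcal G$ is the same diagonal
matrix. The identity
$(\mathcal G\mathcal G^*)\mathcal G=\mathcal G(\mathcal G^*\mathcal G)$ shows
that
\[
 t_j=t_k\qquad\text{whenever}\qquad c_{jk}\neq0.
\]
Suppose that $D$ is not a disk, so that $t_1=\sum k|h_k|^2>0$. Since
$c_{1k}=h_k$ and $t_k\to0$, there is a largest $l$ with $h_l\neq0$. By
\eqref{eq:Faber}, $c_{j,lj}=h_l^j\neq0$ for every $j$. Thus
$t_1=t_l=t_{l^2}=\cdots$, which forces $l=1$. Hence
$h(\lambda)=\lambda+h_1/\lambda$.\qedhere
\end{enumerate}
\end{proof}

\section{Extremal pairs and the remainder estimate}

In this section $D$ is a bounded convex domain and $A\in\Mn$ has
$\sigma(A)\subset D$. Let $\mathcal M_D(A)$ and $\mathcal M^{\cb}_D(A)$ be the
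optimal spectral constant and the optimal complete spectral constant of
$\overline D$. Dilating about a point of $D$ and applying Runge's theorem, we
see that they are the norm and the completely bounded norm of $f\mapsto f(A)$
on $H^\infty(D)$.

We write $\hs{\cdot}$ for the Hilbert--Schmidt norm, and $\norm{\cdot}_2$ for
the corresponding norm of a matrix-valued function in $L^2(m)$. For a bounded
holomorphic function $F=(f_{ij})\colon D\to M_d(\C)$ and an $n\times d$ matrix
$X$ with columns $x_i$, let $F[A]X$ be the matrix whose $j$th column is
$\sum_if_{ij}(A)x_i$. Thus $F[A]X=\sum_kA^kXF_k$ if $F=\sum_kz^kF_k$. The
operator $F[A]$ is unitarily equivalent to $F^{\mathsf T}(A)$, so it may be
used to compute $\mathcal M_D^{\cb}(A)$.

We call $(F,X,Y)$ an \emph{orthogonal triple of value $\gamma>0$} if
$\sup_D\norm F\leq1$, the matrices $X$ and $Y$ are non-zero, and
\begin{equation}\label{eq:triple}
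 F[A]X=\gamma Y,\qquad F[A]^*Y=\gamma X,\qquad Y^*X=0.
\end{equation}
A scalar matrix has no such triple. Part (1) of the next lemma is standard for
scalar functions \cite[Theorem~4.1]{Bickel}. For matrix-valued functions,
compare the use of a variational lemma of Hartz and McCarthy in \cite{ACV}.

\begin{lemma}\label{lem:triples}
\leavevmode
\begin{enumerate}
\item If $\mathcal M^{\cb}_D(A)>1$, then it is the value of an orthogonal
triple. The same holds for $\mathcal M_D(A)$, with $d=1$.
\item If $0<C<1$ and every orthogonal triple has value at most $C$, then
$\norm{\varphi(A)}\leq C$ for some conformal map $\varphi$ of $D$ onto $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item The completely bounded norm of a map into $\Mn$ equals its norm at level
$d=n$ \cite[Proposition~8.11]{Paulsen}. In either case, Montel's theorem gives
an extremal $F$. Let $\gamma=\norm{F[A]}$ and let $X,Y$ be corresponding unit
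singular vectors. For $Q\in M_d(\C)$ and real $t$, put $F_t=F+t(Q-FQ^*F)$.
Uniformly on $D$,
\[
 I-F_t^*F_t=(I-tF^*Q)(I-F^*F)(I-tQ^*F)+O(t^2).
\]
Hence $\re\ip{F_t[A]X}{Y}\leq\gamma+O(t^2)$, and the derivative of the left
side at $0$ vanishes. This derivative is $(1-\gamma^2)\re\tr(Y^*XQ)$. As $Q$ is
arbitrary, $Y^*X=0$.

\item Fix a conformal map $\varphi_0$ of $D$ onto $\D$ and a point
$z_0\in\sigma(A)$. By (1), $\norm{\varphi_0(A)}\leq1$. For $0<t<1$, minimise
$\norm{f(A)}$ over the functions $f=\psi\circ(t\varphi_0)$, where $\psi$ is an
automorphism of $\D$. The infimum $\gamma$ is at most $t$. Since
$|f(z_0)|\leq\norm{f(A)}$, it is attained at some $\psi_t$.

Suppose that $\gamma>0$, and compare the minimiser $f$ with
\[
 \frac{f+\epsilon}{1+\bar\epsilon f}=f+\epsilon-\bar\epsilon f^2+O(|\epsilon|^2).
\]
Formula \eqref{eq:derivative} gives
$(1-\gamma^2)\max\{\re(\bar\epsilon z):z\in W_0(f(A))\}\geq0$ for every
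$\epsilon$. So $0\in W_0(f(A))$, which provides an orthogonal triple of value
$\gamma$. Thus $\gamma\leq C$. In particular
$|\psi_t(t\varphi_0(z_0))|\leq C$, so $\psi_t$ converges to an automorphism
$\psi$ along a sequence $t\uparrow1$. Take $\varphi=\psi\circ\varphi_0$.\qedhere
\end{enumerate}
\end{proof}

For the rest of the section, assume that $D$ is normalised, that
$\Omega_q(A)\subset\overline D$, and that $(F,X,Y)$ is an orthogonal triple of
value $\gamma$. On $\T$, define
\[
 T=\bar\nu\,(h-A),\qquad
 R=\lambda h'(h-A)^{-1}=|h'|T^{-1}=\sum_{j\geq0}\Phi_j(A)\lambda^{-j}.
\]
The function $R$ is bounded, and $\Omega_q(T)$ lies in the closed right
half-plane. In particular, $R+R^*\geq0$. Since $\int(R+R^*)\,dm=2I$, we recover
Beckermann's bound \cite{Beckermann}:
\begin{equation}\label{eq:Beckermann}
 \norm{\Phi_j(A)}=\Bigl\|\int\lambda^j(R+R^*)\,dm\Bigr\|\leq2\qquad(j\geq1).
\end{equation}
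We identify $f\in H^\infty(D)$ with its boundary function $f\circ h$ on $\T$.
Cauchy's formula then reads $f(A)=\int fR\,dm$.

Let $J$ equal $-I$ on $\ran X$ and $I$ on its orthogonal complement, and put
\[
 H=I+\tau J,\qquad P=H^{-1/2}(HR+R^*H)H^{-1/2},\qquad E=X-YF^*.
\]
Then $P\geq0$. For $q=1$ this was just noted. For $q<1$ it follows from
Proposition \ref{prop:disks}(2), Lemma \ref{lem:square} and the identity
\begin{equation}\label{eq:congruence}
 HR+R^*H=|h'|\,(T^{-1})^*(HT+T^*H)T^{-1}.
\end{equation}
Finally, set $\Gamma=\chi\gamma$ and
\begin{gather*}
 a=X^*X,\qquad b=Y^*Y,\\
 p=X^*RX,\qquad w=\gamma^{-1}Y^*RX,\qquad v=\chi^{-1}X^*RY.
\end{gather*}
The functions $p-a$, $w$ and $v$ have only negative frequencies. Writing
\eqref{eq:triple} entrywise and using Cauchy's formula, we obtain
\begin{equation}\label{eq:moments}
 X^*g(A)X=\int g\,Fw\,dm,\qquad Y^*g(A)Y=\int g\,wF\,dm
\end{equation}
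for every scalar polynomial $g$. In particular, $w\neq0$. We multiply $X$ and
$Y$ by the same positive number so that $\norm w_2=1$, and put
\[
 \alpha=1-\hs a^2,\qquad\beta=1-\hs b^2,\qquad
 \eta=\frac{4-\Gamma^2}{1-\theta^2}.
\]

\begin{theorem}\label{thm:remainder}
We have $\Gamma\leq2$, and the following estimates hold.
\begin{enumerate}
\item Both $\norm{Fw-a}_2^2$ and $\norm{w-F^*a}_2^2$ are at most $\alpha$. Both
$\norm{wF-b}_2^2$ and $\norm{w-bF^*}_2^2$ are at most $\beta$.
\item $\norm{p-a}_2^2\leq2\alpha$ and $\alpha+\beta+\norm v_2^2\leq\eta$.
\item $\norm{P^{1/2}Ea^{1/2}}_2^2\leq3\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}
\item By \eqref{eq:moments}, $Fw$ has mean $a$. Hence
$\norm{Fw-a}_2^2=\norm{Fw}_2^2-\hs a^2\leq\alpha$ and
\[
 \norm{w-F^*a}_2^2=1-2\hs a^2+\norm{F^*a}_2^2\leq\alpha.
\]
The other two estimates follow in the same way, since $wF$ has mean $b$.

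\item Write $Fw=\sum_{k\in\mathbb Z}u_k\lambda^k$. By \eqref{eq:Faber} and
\eqref{eq:moments},
\[
 X^*\Phi_j(A)X=u_{-j}+\sum_{k\geq1}c_{jk}u_k\qquad(j\geq1).
\]
Therefore
$\norm{p-a}_2^2\leq(1+\theta^2)\norm{Fw-a}_2^2\leq(1+\theta^2)\alpha$. Since
$HX=(1-\tau)X$ and $HY=(1+\tau)Y$, we have
\[
 X^*PX=p+p^*,\qquad Y^*PY=Y^*(R+R^*)Y,\qquad Y^*PX=\Gamma w+v^*.
\]
It follows that
\[
 \norm{X^*PX}_2^2=4\hs a^2+2\norm{p-a}_2^2\leq4-2(1-\theta^2)\alpha.
\]
In the same way, $\norm{Y^*PY}_2^2\leq4-2(1-\theta^2)\beta$. The
Cauchy--Schwarz inequality for $P^{1/2}XX^*P^{1/2}$ and $P^{1/2}YY^*P^{1/2}$
gives, pointwise,
\[
 \hs{Y^*PX}^2\leq\hs{X^*PX}\hs{Y^*PY}
 \leq\tfrac12\hs{X^*PX}^2+\tfrac12\hs{Y^*PY}^2.
\]
As $w$ and $v^*$ are orthogonal in $L^2$, integration yields
\[
 \Gamma^2+\norm v_2^2\leq4-(1-\theta^2)(\alpha+\beta).
\]
This proves (2), and also that $\Gamma\leq2$.

\item Expanding $\int\tr(aE^*PE)\,dm$, we find that
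\begin{align*}
 \norm{P^{1/2}Ea^{1/2}}_2^2
 ={}&(2-2\Gamma)\hs a^2-2\re\int\tr(aFv^*)\,dm\\
 &+\int\tr(F^*aF\,Y^*PY)\,dm.
\end{align*}
Since $\int\tr(w^*v^*)\,dm=0$, we may replace $aF$ by $aF-w^*$ in the second
term. By (1), that term is at most
$2\sqrt\alpha\,\norm v_2\leq\alpha+\norm v_2^2$. The third term is at most
$2\hs a\leq2-\alpha$. The sum is therefore at most
\[
 4-2\Gamma+(2\Gamma-2)\alpha+\norm v_2^2
 \leq(4-\Gamma^2)+2\alpha+\norm v_2^2\leq3\eta.\qedhere
\]
\end{enumerate}
\end{proof}

\section{The improved inequality for scaled \texorpdfstring{$q$}{q}-numerical ranges}

A normalised domain is a disk exactly when $\lambda h'=h$. For $q<1$, the
remainder in Lemma \ref{lem:square} bounds the difference of these functions in
terms of $\eta$.

\begin{lemma}\label{lem:radial}
In the setting of Theorem \ref{thm:remainder}, let $q<1$. For almost every
$\lambda\in\T$, choose $c=c(\lambda)$ with $\norm{T-c}\leq q\re c$, and put
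$\omega=\tau\re c+i\im c$. There are non-negative functions $\xi_1,\xi_2$, with
$L^2$ norms at most $\sqrt{3\eta}$, such that almost everywhere
\begin{equation}\label{eq:radial}
 (1-\alpha)\abs{\lambda h'-h}
 \leq6\Bigl(\frac{\re c}{|h'|}\Bigr)^{1/2}\xi_1+|\omega|\,\xi_2+\sqrt{3\eta}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\xi_1=\hs{P^{1/2}Ea^{1/2}}$ and $\xi_2=\hs{p-a}+\hs v$. Their norms are
as stated by Theorem \ref{thm:remainder}, since
$\sqrt{2\alpha}+\norm v_2\leq\sqrt{3\eta}$.

Fix $\lambda$ and let $\Lambda$ be as in Lemma \ref{lem:square}. It equals
$\omega\neq0$ on $\ran X$ and $-\bar\omega$ on the orthogonal complement, so
$U=\omega\Lambda^{-1}$ is unitary. Put
\[
 Z=X-\chi^{-1}YF^*=(1-\tau)^{1/2}H^{-1/2}E,\qquad e=Z-\Lambda T^{-1}Z.
\]
Lemma \ref{lem:square} and \eqref{eq:congruence} give the first relation in
\begin{equation}\label{eq:e}
 e^*e\leq\frac{\re c}{|h'|}\,E^*PE,\qquad TUe=TUZ-\omega Z,
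\end{equation}
and the second is immediate. In particular,
$\hs{ea^{1/2}}\leq(\re c/|h'|)^{1/2}\xi_1$.

For an $n\times d$ matrix $M$, put $\ell(M)=\tr(aX^*M)$. Since
$\hs{Xa^{1/2}}=\hs a\leq1$,
\begin{equation}\label{eq:ell}
 |\ell(M)|\leq\hs{Ma^{1/2}}.
\end{equation}
Also $\ell(Z)=\ell(UZ)=1-\alpha$. Applying $\ell$ to $|h'|e$ and to $TUe$, we
obtain
\begin{align*}
 |h'|\,\ell(e)&=(1-\alpha)(|h'|-\omega)-\omega\tr\bigl(a(p-a-vF^*)\bigr),\\
 \ell(TUe)&=(1-\alpha)(\bar\nu h-\omega)-\bar\nu\,\ell(AUZ).
\end{align*}
The trace in the first line has modulus at most $\xi_2$. The matrices $X^*AX$
and $\chi^{-1}X^*AY$ are the coefficients of $\lambda^{-1}$ in $p$ and $v$.
Since $UZ=X+(\omega/\bar\omega)\chi^{-1}YF^*$, it follows that
\[
 |\ell(AUZ)|\leq\norm{p-a}_2+\norm v_2\leq\sqrt{3\eta}.
\]
Moreover, $|h'|\leq2$, and $\norm T\leq|h|+\norm A\leq4$ by
\eqref{eq:Beckermann}. Subtracting the two lines and using \eqref{eq:ell} now
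gives \eqref{eq:radial}, because $\nu(|h'|-\bar\nu h)=\lambda h'-h$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $0<q<1$, let $A$ be a non-scalar bounded operator on a Hilbert space, and
let $\Omega=\overline{\Omega_q(A)}$. As in \eqref{eq:Cq}, put
\[
 C_q(A)=\frac2\chi\left(1-\frac{\tau^4}{1800}\,\iota(\Omega)\right).
\]
\begin{enumerate}
\item The set $\Omega$ is a complete $\max\{1,C_q(A)\}$-spectral set for $A$.
\item If $C_q(A)<1$, then there is a conformal map $\varphi$ of $\Int\Omega$
onto $\D$ such that $\{z:|\varphi(z)|\leq C_q(A)\}$ is a complete $1$-spectral
set for $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $A$ be a matrix. We may assume that $D=\Int\Omega$ is normalised. We
claim that every orthogonal triple has value $\gamma\leq C_q(A)$.

Since $h(\lambda)\in\Omega$, we can choose $c(\lambda)>0$ as in Proposition
\ref{prop:disks}(3). Then $\Omega$ contains a disk of radius $\tau^2c$ and is
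contained in a disk of radius $c$, both tangent to $\partial\Omega$ at
$h(\lambda)$. Let $z_0$ be the centre of the smaller disk. The maximum
principle for $\zeta/(h(\zeta)-z_0)$ gives $|h(\zeta)-z_0|\geq\tau^2c|\zeta|$
for $|\zeta|>1$. Hence $|h(t\lambda)-h(\lambda)|\geq\tau^2c(t-1)$ for $t>1$.
Letting $t\to\infty$ and $t\downarrow1$, we get
\[
 \tau^2c\leq1,\qquad\tau^2c\leq|h'(\lambda)|.
\]
The larger disk gives $|z-h(\lambda)|^2\leq2c\,\delta_\lambda(z)$ for
$z\in\Omega$. By \eqref{eq:kernel}, $\kappa\geq|h'|/c\geq\tau^2$; tangent disks
are used in a similar way in \cite{MMOR}. Proposition \ref{prop:Faber}(1) now
shows that $1-\theta^2\geq\tau^2$. Furthermore $\omega=\tau c\leq1/\tau$, so
\eqref{eq:radial} gives
\[
 (1-\alpha)\norm{\lambda h'-h}_2\leq\frac8\tau\sqrt{3\eta}
 \leq\frac{14}\tau\sqrt\eta.
\]

Let $L=\int|h'|\,dm=\operatorname{length}(\partial\Omega)/2\pi$. Then
$1\leq L^2\leq1+\sum k^2|h_k|^2$, while
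$\operatorname{area}(\Omega)/\pi=1-\sum k|h_k|^2$ by the area theorem. Therefore
\[
 \iota(\Omega)\leq L^2-\frac{\operatorname{area}(\Omega)}\pi
 \leq\sum_{k\geq1}(k+1)^2|h_k|^2=\norm{\lambda h'-h}_2^2.
\]
As $\iota(\Omega)\leq1$ and $\alpha\leq\sqrt\alpha\leq\sqrt\eta$, we obtain
$\sqrt{\iota(\Omega)}\leq14\sqrt\eta/\tau+\alpha\leq15\sqrt\eta/\tau$. Thus
\[
 \tau^4\iota(\Omega)\leq225\,(4-\Gamma^2)\leq900\,(2-\chi\gamma),
\]
which is the claim. Both parts now follow for matrices from Lemma
\ref{lem:triples} and the matrix-valued von Neumann inequality.

For a general operator, let $A_{\mathcal E}$ be its compression to a
finite-dimensional subspace $\mathcal E$, large enough that $A_{\mathcal E}$ is
not scalar. The convex bodies $\Omega_q(A_{\mathcal E})$ increase with
$\mathcal E$ and have union $\Omega_q(A)$. They converge to $\Omega$ in the
Hausdorff metric, so $C_q(A_{\mathcal E})\to C_q(A)$. For a matrix-valued
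polynomial $F$ and a vector $x$, we have $F(A_{\mathcal E})x=F(A)x$ for all
large $\mathcal E$. This proves (1).

If $C_q(A)<1$, then for large $\mathcal E$ the matrix case gives holomorphic
maps $\psi_{\mathcal E}\colon\D\to\Omega$ such that, for all such $F$,
\[
 \norm{F(A_{\mathcal E})}
 \leq\max\{\norm{F(\psi_{\mathcal E}(z))}:|z|\leq C_q(A_{\mathcal E})\}.
\]
A subnet converges locally uniformly to a map $\psi\colon\D\to\Omega$, and the
same inequality holds for $A$ and $\psi$. Since $A$ is not scalar, $\psi$ is not
constant, so it maps into $\Int\Omega$. Let $\varphi$ map $\Int\Omega$
conformally onto $\D$ with $\varphi(\psi(0))=0$. By the Schwarz lemma,
$|\varphi(\psi(z))|\leq|z|$. The polynomial inequality therefore holds on the
closed Jordan region $\{|\varphi|\leq C_q(A)\}$. This region is polynomially
convex, so it contains $\sigma(A)$, and (2) follows.
\end{proof}

The matrices in \eqref{eq:two-by-two} show that the factor $2/\chi$ and the
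power of $\iota$ are optimal. Put $s=\varepsilon/\chi^2$. The boundary of
$\Omega=\Omega_q(N_\varepsilon)$ is traced by $\chi(\lambda+s/\lambda)$, and
$\iota(\Omega)=\frac32s^2+O(s^4)$. For $f(z)=z/\chi-s(z/\chi)^3$, we have
\[
 f\bigl(\chi(\lambda+s/\lambda)\bigr)
 =\lambda\bigl(1+s(\lambda^{-2}-\lambda^2)\bigr)+O(s^2),
 \qquad
 f(N_\varepsilon)=\frac{1-4s^2}{\chi}N_\varepsilon.
\]
So $\max_\Omega|f|=1+O(s^2)$, while $f(N_\varepsilon)$ is at distance at least
$2(1-4s^2)/\chi$ from the scalar matrices. Any constant in (1) is thus at least
$(2/\chi)(1-O(\iota(\Omega)))$. The same is true of any radius $r$ in (2),
because by the Schwarz--Pick lemma $f$ maps $\{|\varphi|\leq r\}$ into a disk of
radius $r\max_\Omega|f|$.

\section{Extremal domains and extremal matrices}

For a bounded convex domain $D$, let $\mathfrak C_q(D)$ and
$\mathfrak C^{\cb}_q(D)$ be the suprema of $\mathcal M_D(A)$ and
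$\mathcal M_D^{\cb}(A)$ over all matrices $A$, of any order, with
$\sigma(A)\subset D$ and $\Omega_q(A)\subset\overline D$. These constants are
also valid for all bounded operators with $\Omega_q(A)\subset\overline D$: one
compresses $A$ as above and shrinks it towards a point of $D$. By Lemma
\ref{lem:triples} and Theorem \ref{thm:remainder},
\[
 \mathfrak C_q(D)\leq\mathfrak C_q^{\cb}(D)\leq\max\{1,2/\chi\}.
\]

\begin{theorem}\label{thm:domains}
Let $D$ be a bounded convex domain.
\begin{enumerate}
\item Let $4/5<q<1$. If $D$ is a disk, then
$\mathfrak C_q(D)=\mathfrak C^{\cb}_q(D)=2/\chi$. Otherwise
$\mathfrak C^{\cb}_q(D)<2/\chi$.
\item If $D$ is an ellipse, then $\mathfrak C_1(D)=\mathfrak C^{\cb}_1(D)=2$.
Otherwise $\mathfrak C^{\cb}_1(D)<2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Normalise $D$. The number $\theta<1$ depends only on $D$. So if
$\mathfrak C^{\cb}_q(D)=2/\chi$, then Lemma \ref{lem:triples}(1) provides
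matrices and orthogonal triples for which $\eta\to0$.

\begin{enumerate}
\item In Lemma \ref{lem:radial} we have $|c|\leq\norm T+q|c|$, and so
$|\omega|\leq|c|\leq4/(1-q)$. Multiplying \eqref{eq:radial} by $|h'|^{1/2}$
gives
\[
 (1-\alpha)\bigl\||h'|^{1/2}(\lambda h'-h)\bigr\|_2=O(\sqrt\eta),
\]
with a constant depending only on $q$. If $\eta\to0$, then $\lambda h'=h$ and
$D=\D$. Conversely, on $\D$ the value $2/\chi$ is attained by $N_0/\chi$ and
the function $z$.

\item Here $P=R+R^*$. Fix $i,j\geq1$. The implied constants below depend only
on $D$, $i$ and $j$. Since $(\Phi_jF)[A]^*Y=\gamma\,\Phi_j(A)^*X$, Cauchy's
formula gives $\int\overline{\Phi_j}R^*E\,dm=(1-\gamma)\Phi_j(A)^*X$. Hence
\begin{equation}\label{eq:adjoint}
 (\gamma-1)\Phi_j(A)^*X
 =\int\overline{\Phi_j}\,RE\,dm-\int\overline{\Phi_j}\,PE\,dm.
\end{equation}
We apply the functional $M\mapsto\ell(\Phi_i(A)M)$, where $\ell(M)=\tr(aX^*M)$
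as before. Since $\int P\,dm=2I$, the Cauchy--Schwarz inequality gives
\[
 \Bigl|\int\overline{\Phi_j}\,PEa^{1/2}\,dm\Bigr|_2
 \leq\sqrt2\,\sup_D|\Phi_j|\;\norm{P^{1/2}Ea^{1/2}}_2.
\]
By \eqref{eq:Beckermann}, \eqref{eq:ell} and Theorem \ref{thm:remainder}(3),
the last term of \eqref{eq:adjoint} contributes $O(\sqrt\eta)$.

To treat the other term, define a bounded operator on $L^2(m)$ by
\[
 \mathcal Lf(\lambda)=\Phi_i(h(\lambda))f(\lambda)
 -\lambda h'(\lambda)\int
 \frac{\Phi_i(h(\lambda))-\Phi_i(h(\zeta))}{h(\lambda)-h(\zeta)}
 f(\zeta)\,dm(\zeta).
\]
The quotient is a polynomial in $h(\lambda)$ and $h(\zeta)$, so Cauchy's formula
shows that $\Phi_i(A)R=\mathcal LR$, entrywise. By Theorem
\ref{thm:remainder}(2),
\[
 X^*\Phi_i(A)RE=\mathcal Lp-(\mathcal Lv)F^*=(\mathcal L1)\,a+O(\sqrt\eta)
\]
in the norm $\norm{\cdot}_2$. The formula for $\mathcal L1$ also makes sense for
$|\lambda|>1$. There \eqref{eq:Faber} gives
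$\int\lambda h'(\lambda)(h(\lambda)-h(\zeta))^{-1}dm(\zeta)=1$, and then
\[
 \mathcal L1=\sum_{k\geq0}\lambda^{-k}\int\Phi_i\Phi_k\,dm
 =\sum_{k\geq1}(c_{ik}+c_{ki})\lambda^{-k}.
\]
This expansion persists on $\T$ by bounded convergence. Altogether,
\[
 (\gamma-1)\tr\bigl(aX^*\Phi_i(A)\Phi_j(A)^*X\bigr)
 =(1-\alpha)\Bigl(\sum_kc_{ik}\overline{c_{jk}}+\mu_{ij}\Bigr)+O(\sqrt\eta).
\]
The left side and the sum $\sum_kc_{ik}\overline{c_{jk}}$ are Hermitian in
$(i,j)$. If $\eta\to0$, it follows that $\mu_{ij}=\overline{\mu_{ji}}$. By
Proposition \ref{prop:Faber}(3), $D$ is an ellipse.

Conversely, let $h(\lambda)=\lambda+h_1/\lambda$ with $|h_1|<1$. Let $S$ be the
weighted shift of order $n+1$ with weights $\sqrt2,1,\dots,1,\sqrt2$, for which
$W(S)=\overline\D$ \cite{Crabb}. Then $A=S+h_1S^*$ has $W(A)=\overline D$. Since
$A$ is tridiagonal and $\Phi_n$ is monic, one corner entry of $\Phi_n(A)$ equals
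$2$. On the other hand, $\Phi_n(h(\lambda))=\lambda^n+h_1^n\lambda^{-n}$. Using
$tA$ with $t\uparrow1$, we get $\mathfrak C_1(D)\geq2/(1+|h_1|^n)$ for every
$n\geq2$.\qedhere
\end{enumerate}
\end{proof}

Since $\Omega_q(A)\to W(A)$ as $q\uparrow1$, the last example also shows that
the best coefficient of $\iota(\Omega)$ in Theorem \ref{thm:main} tends to zero
as $q\uparrow1$.

It remains to find the matrices which attain the universal constant.

\begin{theorem}\label{thm:matrices}
Let $4/5<q\leq1$ and $A\in\Mn$. The optimal complete spectral constant of
$\Omega_q(A)$ for $A$ is $2/\chi$ if and only if, after a non-constant complex
affine map and a unitary similarity, $A=A_0\oplus B$, where $B$ may be absent
and the following holds.
\begin{enumerate}
\item If $q<1$, then $A_0=N_0/\chi$ and $\norm{\tau B+(1-\tau)\zeta}\leq q$ for
all $\zeta\in\T$.
\item If $q=1$, then $W(B)\subset\overline\D$ and
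\[
 A_0=(I+\Pi_-)^{1/2}\,V\,(I+\Pi_+)^{1/2},
\]
where $V$ is a partial isometry whose defect projections $\Pi_+=I-VV^*$ and
$\Pi_-=I-V^*V$ are non-zero and satisfy $\Pi_+\Pi_-=0$.
\end{enumerate}
The optimal scalar spectral constant is $2/\chi$ if and only if there is such a
decomposition in which, in case \textup{(2)}, $\Pi_\pm$ have rank one. All the
matrices $A_0\oplus B$ above satisfy $\Omega_q(A_0\oplus B)=\overline\D$.
\end{theorem}

\begin{proof}
Both constants are at most $2/\chi$. This is Theorem \ref{thm:main} for $q<1$,
and for $q=1$ it follows by letting convex domains decrease to $W(A)$.

Suppose that one of them equals $2/\chi$, and put $D=\Int\Omega_q(A)$. If $D$
were empty, then $A$ would be normal and both constants would be $1$. So we may
normalise $D$. Eigenvalues on $\partial D$ can occur only when $q=1$. They then
belong to a normal direct summand, which we remove and place in $B$. Thus we may
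assume that $\sigma(A)\subset D$.

By Lemma \ref{lem:triples}(1) there is an orthogonal triple with $\eta=0$, and
$d=1$ in the scalar case. Theorem \ref{thm:remainder} gives
\begin{equation}\label{eq:exact}
 p=a,\quad v=0,\quad Fw=a,\quad wF=b,\quad w=F^*a=bF^*,
\end{equation}
and $PEa^{1/2}=0$. If $a\xi=0$, then $X\xi=0$ and $bF^*\xi=0$, so $E\xi=0$.
Hence $PE=0$ almost everywhere. The triple $(F(\bar z)^*,Y,X)$ is an orthogonal
triple of the same value for $A^*$ and the reflected domain. Our conclusions
therefore have symmetric versions for $A^*$.

By Theorem \ref{thm:domains}, $h(\lambda)=\lambda+h_1/\lambda$. The relation
$p=a$ becomes the identity of rational functions
\[
 X^*(\lambda+h_1/\lambda-A)^{-1}X=\frac{a}{\lambda-h_1/\lambda}.
\]
If $h_1\neq0$, then the substitution $\lambda\mapsto h_1/\lambda$ preserves the
left side and changes the sign of the right side. Since $a\neq0$, we conclude
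that $h_1=0$. Thus $D=\D$ and $R=(I-\bar\lambda A)^{-1}$.

\begin{enumerate}
\item Let $q<1$ and $\mathcal N=\ran X\oplus\ran Y$. In Lemma \ref{lem:radial}
take $c>0$, so that $UZ=X+\chi^{-1}YF^*$. By \eqref{eq:e}, $e=0$ and
$TUZ=\omega Z$. So the columns of $A(X+\chi^{-1}YF^*)$ lie in $\mathcal N$.
Since $bF^*=w$ has mean zero, so does $YF^*$. It follows that the columns of
$AX$ and of $AYF^*$ lie in $\mathcal N$. By \eqref{eq:exact}, $bF^*F=b$, so
$YF^*F=Y$. Thus $\mathcal N$ is invariant under $A$, and by symmetry it reduces
$A$.

By \eqref{eq:exact} and symmetry, $X^*AX=X^*AY=Y^*AY=0$. So $A$ maps $\ran X$
into $\ran Y$ and vanishes on $\ran Y$. Now \eqref{eq:triple} gives
$\gamma Y=AXF'(0)$, where $\norm{F'(0)}\leq1$ and $\hs X=\hs Y$. Hence
$\norm{A|_{\mathcal N}}\geq2/\chi$. The singular value decomposition provides a
direct summand $tN_0$ of $A$ with $t\geq1/\chi$, and \eqref{eq:two-by-two}
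forces $t=1/\chi$.

For $\zeta\in\T$, Proposition \ref{prop:disks}(3), applied to $I-\bar\zeta A$,
gives $c>0$ with $\norm{A+(c-1)\zeta}\leq qc$. On the summand $A_0=N_0/\chi$,
\begin{align*}
 \norm{A_0+(c-1)\zeta}&=\chi^{-1}+\sqrt{\chi^{-2}+(c-1)^2}\\
 &\geq\chi^{-1}+\tau\chi^{-1}+q(c-1)=qc,
\end{align*}
with equality exactly when $c=1/\tau$. This gives the stated condition on $B$.

Conversely, that condition gives $\norm{\tau A+(1-\tau)\zeta}\leq q$ for all
$\zeta\in\T$. By Proposition \ref{prop:disks}(1) and \eqref{eq:two-by-two},
$\Omega_q(A)=\overline\D$. Since $\norm A\geq2/\chi$, both constants equal
$2/\chi$.

\item Let $q=1$. The function $RE$ has no positive frequencies, so
\eqref{eq:adjoint} with $j=1$ gives $A^*X=0$. By symmetry, $AY=0$. The relation
$PE=0$ now reads
\begin{equation}\label{eq:null}
 RX+X-YF^*=R^*YF^*.
\end{equation}
Let $\mathcal N$ and $\mathcal N_*$ be the spans of the columns of $A^kX$ and of
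$A^{*k}Y$, $k\geq0$, respectively. By \eqref{eq:triple},
$\ran X\subset\mathcal N_*$, and then \eqref{eq:null} gives
$\mathcal N\subset\mathcal N_*$. By symmetry the two spaces are equal, so
$\mathcal N$ reduces $A$. Put $A_0=A|_{\mathcal N}$.

On $\mathcal N$, let $\Pi_+$ and $\Pi_-$ be the projections onto $\ran X$ and
$\ran Y$, and let $G=I+\Pi_+-\frac12\Pi_-$. By \eqref{eq:exact}, $\Pi_+RX=X$ and
$\Pi_-RX=2YF^*$. So \eqref{eq:null} says that $GRX=R^*YF^*$, that is,
\[
 (I-\lambda A_0^*)GRX=\tfrac12\Pi_-RX.
\]
Since $\lambda RX=\lambda X+A_0RX$ and $A_0^*GX=0$, the left side equals
$(G-A_0^*GA_0)RX$. Comparing Fourier coefficients, we get
$A_0^*GA_0=G-\frac12\Pi_-$.

Thus $V=G^{1/2}A_0G^{-1/2}$ satisfies $V^*V=I-\Pi_-$ and $V^*\Pi_+=0$. The
projections $\Pi_\pm$ have equal rank, because $a=FbF^*$ and $b=F^*aF$. Hence
$VV^*=I-\Pi_+$, and
\[
 A_0=G^{-1/2}VG^{1/2}=(I+\Pi_-)^{1/2}V(I+\Pi_+)^{1/2}.
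\]
If $d=1$, then $\Pi_\pm$ have rank one.

Conversely, let $A_0$ have this form, and define $G$ as above. For a unit vector
$x$, put
\[
 x_1=(I-\Pi_-)(I+\Pi_+)^{1/2}x,\qquad x_2=(I-\Pi_+)(I+\Pi_-)^{1/2}x.
\]
Then $\ip{A_0x}{x}=\ip{Vx_1}{x_2}$ and $\norm{x_1}^2+\norm{x_2}^2=2$, so
$W(A_0)\subset\overline\D$. For $\zeta\in\T$, the linear map
$x\mapsto Vx_1-\zeta x_2$ takes values in $\ker\Pi_+$. It therefore vanishes at
some unit vector, for which $\ip{A_0x}{x}=\zeta$. Hence $W(A)=\overline\D$.

After moving the unitary part of $V$ into $B$, we have $\sigma(V)\subset\D$ and
$\sum_kV^k\Pi_+V^{*k}=I$. Put
\[
 F(z)=\Pi_+(I-zV^*)^{-1}\Pi_-,
\]
which is the characteristic function of $V$ divided by $z$. If $|z|=1$ and
$y=(I-zV^*)^{-1}\Pi_-x$, then $y=\Pi_-x+zV^*y$ is an orthogonal sum, and so
$\norm{\Pi_+y}=\norm{\Pi_-x}$. Thus $\norm F\leq1$ on $\overline\D$. Finally,
\[
 F[A_0]\Pi_+=\sum_{k\geq0}G^{-1/2}V^kG^{1/2}\Pi_+V^{*k}\Pi_-
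 =\sqrt2\,G^{-1/2}\Pi_-=2\Pi_-.
\]
Since $\hs{\Pi_+}=\hs{\Pi_-}$, the complete constant is $2$. If $\Pi_\pm$ have
rank one, then $F$ is a scalar function times a fixed matrix of norm one, so the
scalar constant is $2$ as well.\qedhere
\end{enumerate}
\end{proof}

For $n\leq3$, the first assertion of the following corollary is proved in
\cite{ACV}.

\begin{corollary}
Let $A\in\Mn$ with $n\leq5$. If the optimal complete spectral constant of $W(A)$
is $2$, then so is the optimal scalar spectral constant. This fails for $n=6$.
\end{corollary}

\begin{proof}
Use the form in Theorem \ref{thm:matrices}(2), and suppose that $\Pi_\pm$ have
rank at least two. Since $n\leq5$, the projection $I-\Pi_+-\Pi_-$ has rank at
most one. So some unit vector $x\in\ran\Pi_+$ has $Vx\in\ran\Pi_-$. Then
$\norm{A_0x}=2$, and the function $z$ attains the constant $2$.

For $n=6$, let $Q\in M_2(\C)$ be non-normal with $\norm Q<1$, and take
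\[
 V=\begin{pmatrix}
 0&0&0\\ (I-QQ^*)^{1/2}&Q&0\\ -Q^*&(I-Q^*Q)^{1/2}&0
 \end{pmatrix}.
\]
Here $\Pi_+$ and $\Pi_-$ project onto the first and third blocks, which are the
kernels of $A_0^*$ and $A_0$. An orthogonal projection commuting with $A_0$ is
therefore block diagonal and commutes with $V$. Its middle block commutes with
$Q$, so it is $0$ or $I$. The other two blocks are then the same, because the
square roots above are invertible. Thus $A_0$ is irreducible and has a
two-dimensional kernel. The only complex affine maps preserving
$W(A_0)=\overline\D$ are rotations, so $A_0$ has no decomposition with defect
projections of rank one. By Theorem \ref{thm:matrices}, its complete constant is
$2$ and its scalar constant is less than $2$.
\end{proof}

\end{document}
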